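# Ricci Curvature and Invariant Contact Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamilton's theorem suggests that the pinching hypothesis in the contact sphere theorems of Etnyre, Komendarczyk & Massot (2012) and Ge & Huang (2016) should be replaceable by positivity of the Ricci curvature. This article proves this in the presence of a continuous symmetry. A closed contact 3-manifold with a compatible metric of non-negative Ricci curvature is universally tight whenever its universal cover carries a non-zero Killing field preserving the contact structure. Moreover, either the metric is flat or the universal cover is the standard contact sphere. The proof applies Bochner's formula to harmonic 1-forms that jump across the tori on which the Killing field is Legendrian. The case of a 3-sphere with no continuous symmetry is not settled.

*Keywords:* contact structures, Ricci curvature, circle actions, finite coverings.

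*MSC2020:* 57K33, 53D10, 53C20, 57S15.

## 1. Introduction

By the work of Hamilton (1982), a closed 3-manifold of positive Ricci curvature is covered by the sphere. In dimension three, the pinching hypothesis of the classical sphere theorem can therefore be discarded entirely.

The classical theorem has a counterpart in contact topology. Following Chern & Hamilton (1985) and Etnyre, Komendarczyk & Massot (2012), call a metric $g$ *compatible* with a contact structure $\xi$ if $\xi=\operatorname{Ker}\lambda$ for a 1-form with $|\lambda|=1$ and $*d\lambda=\theta\lambda$, where $\theta$ is a positive constant. Etnyre, Komendarczyk & Massot proved that a closed contact 3-manifold with a compatible metric of strictly $4/9$-pinched positive sectional curvature is covered by the standard contact sphere. Ge & Huang (2016) lowered the constant to $1/4$ and, pointing to Hamilton's theorem, left open whether it is optimal. Both proofs use convexity of distance functions, which a bound on the Ricci curvature does not provide.

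The contact analogue of Hamilton's theorem would say that a compatible metric of positive Ricci curvature forces universal tightness. We prove this for metrics with a continuous symmetry, and we allow the Ricci curvature to vanish.

**Theorem 1.1:** Let $(Y,\xi)$ be a closed connected contact 3-manifold with a compatible metric $g$ satisfying $\operatorname{Ric}\ge0$. Suppose that the universal cover carries a non-zero Killing field preserving the lifted contact structure. Then $\xi$ is *universally tight*. More precisely, either $g$ is flat or the universal cover is contactomorphic to $(S^3,\xi_{\rm st})$.

No pinching, volume or injectivity radius hypothesis is made, and the sectional curvature may change sign. The Killing field may have zeros and need not be transverse to $\xi$. The proof also allows $\theta$ to be a positive function, provided that $d^*\lambda=0$.

This falls short of the full analogue of Hamilton's theorem, because the symmetry is used in an essential way when the fundamental group is finite. It is not needed when the fundamental group is infinite (Proposition 2.5). What we obtain about the general problem is the following.

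**Theorem 1.2:** Suppose that a closed connected contact 3-manifold is not universally tight and has a compatible metric with $\operatorname{Ric}\geq0$. Then its universal cover is compact and has only finitely many isometries preserving the contact structure.

Contact structures invariant under free circle actions were classified by Lutz (1977), and their tightness was analysed by Giroux (2001). The relevant datum is the surface along which the orbits are Legendrian. Komendarczyk (2008) studied this surface as a nodal set and derived a tightness criterion involving volume and curvature. His is the closest earlier work in the symmetric setting. We use the same surface, together with Lutz's interpolation between invariant contact forms.

The surface consists of tori ruled by Reeb orbits, which are geodesics. Consequently, the boundary term in Bochner's formula vanishes for a harmonic 1-form that is tangent to these tori and annihilates the Killing field. Applied in finite coverings, this restricts the topology of the pieces into which the tori cut the manifold. It does not exclude a single Heegaard torus, which occurs for both tight and overtwisted structures. These two possibilities differ by a sign. We determine it by applying Bochner's formula to a harmonic form that jumps across the torus by a suitable multiple of $\lambda$.

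## 2. Compatible Metrics and Ricci Curvature

This section collects the facts that do not require a symmetry. The first is a sign condition on the derivative of the Reeb field. The second is a rigidity statement, which handles every case of equality met later.

**Definition 2.1:** A *unit Beltrami form* on an oriented Riemannian 3-manifold is a 1-form $\lambda$ satisfying
$$|\lambda|=1,\qquad d^*\lambda=0,\qquad *d\lambda=\theta\lambda$$
for a smooth function $\theta>0$. Write $R=\lambda^\sharp$ and $\xi=\operatorname{Ker}\lambda=R^\perp$, and let $\Pi$ be the orthogonal projection onto $\xi$. Set
$$Jv:=R\times v,\qquad bv:=\nabla_vR.$$

**Remark 2.2:** If $\theta$ is constant, the equation $d^*\lambda=0$ follows from $*d\lambda=\theta\lambda$. Compatible metrics are thus a special case. In general,
$$d\lambda(u,v)=\theta\langle Ju,v\rangle=\langle bu,v\rangle-\langle bv,u\rangle.\tag{1}$$
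Hence $\lambda$ is a positive contact form with Reeb field $R$, and $\operatorname{div}R=0$.

Throughout the remainder of the article, $\lambda$ is a unit Beltrami form and $\operatorname{Ric}\ge0$. The identities in the next lemma are standard for compatible metrics (cf. Blair 2002).

**Lemma 2.3:** One has $\nabla_RR=0$, and $b$ restricts to a trace-free endomorphism of $\xi$. Its determinant $\delta$ satisfies $2\delta=\operatorname{Ric}(R,R)$. Moreover,
$$\langle bw,Jw\rangle\ge0\qquad\text{for all }w\in\xi.$$

**Proof:** Since $|R|=1$, the image of $b$ lies in $\xi$. Putting $u=R$ in (1) gives $bR=0$. The trace of $b$ is $\operatorname{div}R=0$, so the Cayley–Hamilton theorem gives $b^2=-\delta\Pi$. The Riccati equation of the geodesic field $R$ therefore reads
$$(\nabla_Rb)v=-b^2v-\operatorname{Rm}(v,R)R=\delta\,\Pi v-\operatorname{Rm}(v,R)R.\tag{2}$$
Taking traces yields $2\delta=\operatorname{Ric}(R,R)$.

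For a unit vector $w\in\xi$, write
$$bw=sw+\sigma Jw,\qquad bJw=-\sigma'w-sJw.$$
Then $\sigma\sigma'=\delta+s^2\ge0$, while (1) gives $\sigma+\sigma'=\theta>0$. Hence $\sigma\ge0$. **QED**

**Lemma 2.4:** Suppose that the underlying manifold $U$ is compact and connected, possibly with boundary, and that $R$ is tangent to $\partial U$. If $U$ has a non-zero parallel vector field, then $U$ is flat.

**Proof:** Let $Z$ be a parallel unit field. The curvature tensor annihilates $Z$, so (2) gives
$$R\langle bZ,Z\rangle=\delta\,|\Pi Z|^2.$$
The left side has integral zero because $R$ is divergence-free and tangent to the boundary. As $\delta\ge0$, the right side vanishes identically.

Let $K$ be the sectional curvature of $Z^\perp$. Since $Z$ is parallel, $\operatorname{Ric}=K(g-Z^\flat\otimes Z^\flat)$. Thus $2\delta=K|\Pi Z|^2$, and so $K|\Pi Z|^4=0$. The field $\Pi Z$ cannot vanish on a non-empty open set, for $R=\pm Z$ would be parallel there, contrary to (1). Hence $K=0$ everywhere. **QED**

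**Proposition 2.5:** If $Y$ is closed and connected with infinite fundamental group, then $g$ is flat and $\xi$ is universally tight.

**Proof:** By Cheeger & Gromoll (1971), the fundamental group of a closed manifold with $\operatorname{Ric}\ge0$ has a finite normal subgroup with crystallographic quotient. Some finite cover of $Y$ therefore has $b_1>0$. By Bochner (1946), its harmonic 1-forms are parallel. Lemma 2.4 shows that $g$ is flat.

Etnyre, Komendarczyk & Massot (2012) prove that a closed contact 3-manifold is universally tight if it has a metric of non-positive sectional curvature in which the orbits of a Reeb field are geodesics. This is their Theorem 1.10 with $K=0$; for constant $\theta$, their Corollary 1.4 suffices. It applies here by Lemma 2.3. **QED**

## 3. Circle Actions and Contact Forms

This section describes the locus where a Killing field is Legendrian. Its components are tori, and we compute the part of their second fundamental form that will enter Bochner's formula.

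From now on, assume that $Y$ is closed and simply connected and has a non-zero Killing field preserving $\xi$. Its flow preserves the unit form $\lambda$. The closure of this flow in the compact group $\operatorname{Isom}(Y,g)$ is a torus. Choose a circle subgroup and let $X$ be its generator, with period $2\pi$. The word *invariant* always refers to this circle action, which is effective and preserves $g$ and $\lambda$.

**Theorem 3.1:** (Raymond 1968; Orlik 1972) Every effective smooth circle action on a closed simply connected 3-manifold is equivariantly diffeomorphic to an action
$$t\cdot(z_1,z_2)=(e^{ipt}z_1,e^{iqt}z_2)$$
on $S^3\subset\mathbf C^2$, where $p$ and $q$ are coprime integers.

**Remark 3.2:** We call such a diffeomorphism a *linear model*. It is not required to preserve orientation. By conjugating coordinates, one may change the signs of $p$ and $q$ independently.

Let $F$ be the zero set of $X$. If $pq=0$, then $F$ is a circle and the action is free elsewhere. If $pq\ne0$, then $F$ is empty and the action is free away from
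$$O_1=\{z_2=0\},\qquad O_2=\{z_1=0\}.$$
These orbits have stabilizers of orders $|p|$ and $|q|$, and the orbit space is a 2-sphere. An orbit is *regular* if its stabilizer is trivial and *exceptional* if its stabilizer is finite and non-trivial. Two distinct regular orbits have linking number $\pm pq$.

**Definition 3.3:** Set $f:=\lambda(X)$ and $\rho:=|X|$. The *nodal set* is
$$N:=f^{-1}(0)\setminus F.$$

**Remark 3.4:** Invariance of $\lambda$ gives $df=-\iota_Xd\lambda$. By (1),
$$\nabla f=-\theta JX.\tag{3}$$
In particular, $Rf=Xf=0$.

**Lemma 3.5:** The function $f$ does not vanish on an exceptional orbit. If $F=\{z_1=0\}$ in a linear model, then $\operatorname{Ric}(R,R)>0$ along $F$, and $f=|z_1|^2f_1$ for a smooth invariant function $f_1$ with no zero on $F$.

**Proof:** A non-trivial element of the stabilizer of $y$ acts on $T_yY$ as a non-trivial rotation, so its fixed vectors form a line. It fixes both $R$ and $X$. On an exceptional orbit, $X$ is therefore a non-zero multiple of $R$, and $f\ne0$.

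At a point of $F$, the same argument shows that $R$ is tangent to $F$. The trace-free endomorphism $b|_\xi$ commutes with all rotations of $\xi$, so (1) forces $b=(\theta/2)J$. Hence $\operatorname{Ric}(R,R)=\theta^2/2>0$.

The function $f$ is invariant under rotations of $z_1$ and vanishes at $z_1=0$. It is thus $|z_1|^2$ times a smooth invariant function $f_1$ (cf. Whitney 1943). Along $F$ one has $\nabla X=\kappa J$, with $\kappa\ne0$ because a Killing field is determined by its 1-jet. By (3), $\nabla_v\nabla f=\theta\kappa v$ for $v\in\xi$. The normal Hessian of $f$ is therefore non-degenerate, and $f_1\ne0$ on $F$. **QED**

**Proposition 3.6:** The set $N$ is a finite disjoint union of embedded invariant tori, on which the action is free. On each such torus $T$, the fields $R$ and $w:=X/\rho$ form an orthonormal tangent frame, and $n:=-Jw$ is the unit normal along which $f$ increases. Put
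$$B(u,v):=\langle\nabla_uv,n\rangle,\qquad \sigma:=\langle bw,Jw\rangle,$$
for fields $u,v$ tangent to $T$. Then
$$B(R,R)=0,\qquad B(R,w)=-\sigma\le0,\qquad \operatorname{div}_T(R/\rho)=0.\tag{4}$$

**Proof:** By Lemma 3.5, $N$ avoids the exceptional orbits and a neighbourhood of $F$. It is therefore compact, and the action on it is free. Along $N$, the field $X$ is a non-zero section of $\xi$. Equation (3) shows that $N$ is a regular level set with the stated tangent frame and normal. Its components are consequently tori.

The first two assertions in (4) follow from Lemma 2.3 and the symmetry of $B$. For the third, use $[X,R]=0$ to obtain
$$\operatorname{div}_TR=\langle\nabla_wR,w\rangle=\frac{\langle\nabla_RX,X\rangle}{\rho^2}=\frac{R\rho}{\rho}.$$
This is equivalent to $\operatorname{div}_T(R/\rho)=0$. **QED**

## 4. Harmonic Forms and Finite Coverings

This section contains the main argument. Nothing is known about $B(w,w)$, the mean curvature of a nodal torus. We therefore use harmonic forms for which this quantity drops out of Bochner's formula, either on one side of the torus or after adding the contributions of both sides.

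The following boundary version of Bochner's formula is classical (cf. Reilly 1977).

**Lemma 4.1:** Let $U$ be a compact Riemannian manifold with outward unit normal $\nu$, and put $H=\operatorname{div}_{\partial U}\nu$. Let $\eta$ be a smooth closed and coclosed 1-form on $U$. Write $V=\eta^\sharp$, and decompose $V=V^\top+a\nu$ along the boundary. Then
$$\int_U\left(|\nabla V|^2+\operatorname{Ric}(V,V)\right)=\int_{\partial U}\left(\langle\nabla_{V^\top}V^\top,\nu\rangle-2a\operatorname{div}_{\partial U}V^\top-Ha^2\right).$$

**Proof:** The endomorphism $\nabla V$ is symmetric and trace-free. Commuting derivatives gives
$$\operatorname{div}(\nabla_VV)=|\nabla V|^2+\operatorname{Ric}(V,V).$$
Along the boundary,
$$\langle\nabla_VV,\nu\rangle=\langle\nabla_{V^\top}V^\top,\nu\rangle+V^\top a+a\langle\nabla_\nu V,\nu\rangle.$$
The equation $\operatorname{div}V=0$ gives $\langle\nabla_\nu V,\nu\rangle=-\operatorname{div}_{\partial U}V^\top-Ha$. Apply the divergence theorem and integrate $V^\top a$ by parts on $\partial U$. **QED**

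**Proposition 4.2:** Let $U\subset Y$ be a compact connected invariant domain whose boundary is a non-empty union of components of $N$. Let $\tilde U\to U$ be a connected finite covering. Suppose that some non-zero class in $H^1(\tilde U;\mathbf R)$ vanishes on the orbits of the lift of $X$. Then $U$ is flat and $\sigma$ vanishes identically on $\partial U$.

**Proof:** The lift of $X$ generates an isometric circle action on $\tilde U$, possibly with a longer period. By Hodge theory with absolute boundary conditions (vid. Schwarz 1995), the given class has a unique closed and coclosed representative $\eta$ with vanishing normal component. The circle acts trivially on cohomology, so uniqueness makes $\eta$ invariant. Cartan's formula then shows that $\eta(X)$ is constant. By hypothesis, this constant is zero.

Along the boundary, $V=\eta^\sharp$ is thus tangent and orthogonal to $X$, so it is a multiple of $R$. Since $B(R,R)=0$, the boundary integral in Lemma 4.1 vanishes. Hence $V$ is parallel, and it is non-zero because its class is non-zero. Lemma 2.4 shows that $\tilde U$, and therefore $U$, is flat.

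On each boundary component, $R=\pm V/|V|$. It follows that $\nabla_wR=0$ there, and so $\sigma=0$. **QED**

**Corollary 4.3:** If $F\ne\emptyset$, then $N=\emptyset$.

**Proof:** A component of $N$ would separate $Y$. Let $U$ be the closed side containing $F$. The first Betti number of a compact oriented 3-manifold is at least the total genus of its boundary, so $H^1(U;\mathbf R)\ne0$. Every orbit in $U$ is homotopic in $U$ to a constant orbit. Proposition 4.2 implies that $U$ is flat, which contradicts Lemma 3.5. **QED**

For the rest of this section, assume that $F=\emptyset$, and let $T$ be a component of $N$. Denote the closed sides of $T$ by $Y_+$ and $Y_-$, with $n$ pointing into $Y_+$.

**Lemma 4.4:** There are closed invariant 1-forms $\alpha_\pm$ on $Y_\pm$ with $\alpha_\pm(X)=1$. For any such pair, there is a unique $c\in\mathbf R$ such that
$$(\alpha_+-\alpha_-)|_T=c\,\rho^{-1}\lambda|_T+d\psi_0\tag{5}$$
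for some invariant function $\psi_0$ on $T$.

**Proof:** Choose a regular orbit $O$ in the interior of $Y_\mp$. Take a closed 1-form on $Y\setminus O$ whose periods are the linking numbers with $O$, and average it over the circle. Its value on $X$ is then a constant of absolute value $|pq|/2\pi\ne0$. Rescale it and restrict it to $Y_\pm$.

The forms $(\alpha_+-\alpha_-)|_T$ and $\rho^{-1}\lambda|_T$ are invariant and annihilate $X$. They descend to the circle $T/S^1$, on which the second has no zero. Equation (5) can be solved exactly when $c$ is the ratio of their integrals over this circle. **QED**

**Theorem 4.5:** For any pair $\alpha_\pm$ as above, one has $c>0$. Furthermore, $\sigma$ does not vanish identically on $T$.

**Proof:** We first construct closed and coclosed forms $\eta_\pm$ on $Y_\pm$, smooth up to $T$, whose dual fields satisfy
$$\langle V_\pm,X\rangle=1,\qquad V_+-V_-=cR/\rho\quad\text{along }T.\tag{6}$$

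Choose a smooth invariant function $\psi$ on $Y_+$ such that
$$\psi|_T=\psi_0,\qquad \partial_n\psi|_T=\alpha_+(n)-\alpha_-(n),$$
and such that $d^*(\alpha_+-d\psi)$ and $d^*\alpha_-$ have the same infinite jet along $T$. To see that this is possible, let $t$ be the signed distance from $T$. The operator $d^*d$ equals $-\partial_t^2$ plus terms containing at most one $t$-derivative. The jet condition therefore determines the derivatives $\partial_t^j\psi|_T$, for $j\ge2$, recursively. Borel's lemma realizes these derivatives, and averaging over the circle preserves all three conditions.

Replace $\alpha_+$ by $\alpha_+-d\psi$. The normal components of $\alpha_\pm$ now agree along $T$, and the functions $d^*\alpha_\pm$ fit together to form a smooth invariant function $k$ on $Y$. The divergence theorem gives $\int_Yk=0$. Let $h$ be the solution of $d^*dh=-k$ on $Y$ with mean zero. It is smooth and invariant, so the forms $\eta_\pm:=\alpha_\pm+dh$ are closed and coclosed and satisfy (6).

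Now apply Lemma 4.1 to both sides and add. Set
$$E:=\sum_\pm\int_{Y_\pm}\left(|\nabla V_\pm|^2+\operatorname{Ric}(V_\pm,V_\pm)\right)\ge0,$$
and let $a=\langle V_+,n\rangle=\langle V_-,n\rangle$. The outward normal is $n$ for $Y_-$ and $-n$ for $Y_+$. The mean curvature terms cancel, leaving
$$E=\int_T\left(B(V_-^\top,V_-^\top)-B(V_+^\top,V_+^\top)+2a\operatorname{div}_T(V_+^\top-V_-^\top)\right).$$
The last term vanishes by (4) and (6). By (6), each of $V_\pm^\top$ equals $w/\rho$ plus a multiple of $R$. Using (4) again,
$$B(V_-^\top,V_-^\top)-B(V_+^\top,V_+^\top)=-\frac c\rho\,B(R,V_+^\top+V_-^\top)=\frac{2c\sigma}{\rho^2}.$$
Thus
$$E=2c\int_T\frac{\sigma}{\rho^2}.\tag{7}$$

If $E$ were zero, both $V_+$ and $V_-$ would be non-zero parallel fields. By Lemma 2.4, both sides would be flat. This is impossible, since a closed simply connected 3-manifold has no flat metric. Hence $E>0$. As $\sigma\ge0$, both conclusions follow from (7). **QED**

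**Example 4.6:** On the round sphere, write $z_j=r_je^{i\vartheta_j}$ and take
$$\lambda=\lambda_{\rm st}:=r_1^2\,d\vartheta_1+r_2^2\,d\vartheta_2,\qquad X=\partial_{\vartheta_1}-\partial_{\vartheta_2}.$$
The nodal set is the Clifford torus. It has area $2\pi^2$, and $\rho=\sigma=1$ on it. One may take $\eta_+=d\vartheta_1$ and $\eta_-=-d\vartheta_2$, so that $c=2$. Both sides of (7) equal $8\pi^2$.

**Corollary 4.7:** One has $N=T$, and each of $Y_\pm$ contains at most one exceptional orbit.

**Proof:** Let $U$ be the closure of a component of $Y\setminus N$. By Theorem 4.5, the conclusion of Proposition 4.2 fails for $U$. Evaluation on an orbit is therefore injective on $H^1(\tilde U;\mathbf R)$, for every connected finite cover $\tilde U$ of $U$.

In particular, $b_1(U)\le1$, so $U$ has exactly one boundary torus. The dual graph of $N$ in $Y$ is connected and all its vertices have valence one. It is a single edge, and so $N=T$.

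Suppose that a side $U$ contains two exceptional orbits, so that $|p|,|q|\ge2$. Its orbit space is a disc with two cone points. The quotient of $\pi_1(U)$ by the class of a regular orbit is then $\mathbf Z/|p|*\mathbf Z/|q|$. The kernel of the natural map
$$\mathbf Z/|p|*\mathbf Z/|q|\longrightarrow\mathbf Z/|p|\times\mathbf Z/|q|$$
has finite index and is free of rank $(|p|-1)(|q|-1)\ge1$. The corresponding finite cover $\tilde U$ admits a non-zero homomorphism $\pi_1(\tilde U)\to\mathbf Z$ which kills the orbits. This contradicts the first paragraph. **QED**

## 5. Recovery of the Standard Contact Structure

It remains to compare $\lambda$ with $\lambda_{\rm st}$ in a linear model. The preceding section allows us to match both their nodal sets and the orientations they induce. The interpolation below, which goes back to Lutz (1977), then identifies the contact structures.

**Lemma 5.1:** Let $\lambda_0$ and $\lambda_1$ be invariant contact forms on $Y$ inducing the same orientation. Suppose that $\lambda_1(X)=u\lambda_0(X)$ for a smooth invariant function $u>0$. Then their kernels are equivariantly isotopic.

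**Proof:** After dividing $\lambda_1$ by $u$, both forms take the same value $f_0$ on $X$. Put $\lambda_t=(1-t)\lambda_0+t\lambda_1$. Invariance gives
$$\iota_X(\lambda_t\wedge d\lambda_t)=f_0\,d\lambda_t+\lambda_t\wedge df_0,\tag{8}$$
which is affine in $t$. Contraction with $X$ is injective on 3-forms over the dense set $Y\setminus F$. Hence, on all of $Y$,
$$\lambda_t\wedge d\lambda_t=(1-t)\,\lambda_0\wedge d\lambda_0+t\,\lambda_1\wedge d\lambda_1.$$
Every $\lambda_t$ with $0\le t\le1$ is therefore a contact form. Gray's theorem (vid. Geiges 2008, Theorem 2.2.2) gives an isotopy. Its generating field is canonically determined by the invariant family $\lambda_t$, so the isotopy is equivariant. **QED**

**Theorem 5.2:** The manifold $(Y,\xi)$ is equivariantly contactomorphic to $(S^3,\xi_{\rm st})$ with a linear circle action.

**Proof:** In a linear model, put
$$f_{\rm st}:=\lambda_{\rm st}(X)=pr_1^2+qr_2^2.$$
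We choose the model so that Lemma 5.1 applies to $\lambda_{\rm st}$ and $\lambda$.

*(i) Suppose that $F\ne\emptyset$.* By Corollary 4.3, $f$ has a constant sign $\varepsilon$ on the connected set $Y\setminus F$. Choose a model with $(p,q)=(\varepsilon,0)$. By Lemma 3.5, $f/f_{\rm st}$ extends to a smooth positive function. Conjugation of $z_2$ is equivariant and reverses orientation, so we may also arrange that the two forms induce the same orientation.

*(ii) Suppose that $F=N=\emptyset$.* Then $f$ has constant sign. Choose $p$ and $q$ with this sign, so that $f/f_{\rm st}>0$. Set
$$\mu_0=\lambda_{\rm st}/f_{\rm st},\qquad \mu_1=\lambda/f.$$
The forms $\mu_1-\mu_0$, $d\mu_0$ and $d\mu_1$ are all annihilated by contraction with $X$. Thus the 3-form $(\mu_1-\mu_0)\wedge d(\mu_1+\mu_0)$ vanishes. By Stokes' theorem,
$$\int_Y\mu_1\wedge d\mu_1=\int_Y\mu_0\wedge d\mu_0.$$
Both integrands are volume forms, so they induce the same orientation.

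*(iii) Suppose that $F=\emptyset$ and $N\ne\emptyset$.* By Corollary 4.7, $N$ is a single torus $T$, and $Y_\pm=\{\pm f\ge0\}$.

We may assume that $O_1\subset\operatorname{int}Y_+$ and $O_2\subset\operatorname{int}Y_-$. Indeed, if both orbits are exceptional, they lie on opposite sides by Corollary 4.7. If one is regular, it can be moved to either side by an equivariant isotopy fixing the other. We then interchange the coordinates if necessary. After conjugating coordinates, we may also assume that $p>0>q$.

The tori $T$ and $f_{\rm st}^{-1}(0)$ project to essential circles in the open annulus $(Y\setminus(O_1\cup O_2))/S^1$. These circles differ by a compactly supported isotopy, which lifts equivariantly by means of a connection. After changing the model by this isotopy, $f$ and $f_{\rm st}$ vanish transversely on $T$ and have the same sign elsewhere. Their ratio therefore extends to a smooth positive function.

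To compare orientations, apply Theorem 4.5 to
$$\alpha_+=d\vartheta_1/p,\qquad \alpha_-=d\vartheta_2/q.$$
On $T$, the quantity $\kappa:=pr_1^2=-qr_2^2$ is a positive constant, and
$$\lambda_{\rm st}|_T=\kappa\,(\alpha_+-\alpha_-)|_T.$$
Both $\lambda|_T$ and $\lambda_{\rm st}|_T$ descend to nowhere vanishing forms on the circle $T/S^1$. Since $c>0$ in (5), each is a positive function times the other. Along $T$, formula (8) gives
$$\iota_X(\lambda\wedge d\lambda)=\lambda\wedge df,\qquad \iota_X(\lambda_{\rm st}\wedge d\lambda_{\rm st})=\lambda_{\rm st}\wedge df_{\rm st}.$$
The right sides are positive multiples of one another, so the orientations agree.

In each case, Lemma 5.1 completes the proof. **QED**

**Proof of Theorem 1.1:** If $\pi_1(Y)$ is infinite, apply Proposition 2.5. Otherwise, the universal cover is closed, and Theorem 5.2 identifies it with $(S^3,\xi_{\rm st})$. This is tight by Bennequin (1983). **QED**

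**Proof of Theorem 1.2:** By Proposition 2.5, the universal cover is compact. Its isometries preserving the contact structure form a compact Lie group. If this group were infinite, it would contain a non-trivial one-parameter subgroup, and Theorem 1.1 would imply universal tightness. **QED**

**Example 5.3:** The condition $|\lambda|=1$ cannot be dropped, even in the presence of a torus symmetry. Peralta-Salas & Slobodeanu (2023) found nowhere vanishing curl eigenforms on the round sphere with overtwisted kernels. For an explicit instance, put $x=r_2^2$ and
$$\alpha=u\,d\vartheta_1+v\,d\vartheta_2,\qquad u=(1-x)(1-3x),\qquad v=x(2-3x).$$
This form is smooth, nowhere zero and invariant under the standard torus action. It satisfies $*d\alpha=4\alpha$, which amounts to the identities $xu'=-2v$ and $(1-x)v'=2u$. The disc $\{\vartheta_1=0,\ x\le2/3\}$ is tangent to $\operatorname{Ker}\alpha$ along its boundary, and is therefore an overtwisted disc.
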